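\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}
\newtheorem*{rems*}{Remarks}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ad}{Ad}
\begin{document}

\title[The algebras $\cQ^\lambda$ and their KMS states]
{A Short Route to the $K$-Theory and the Type III KMS States of the
Algebras $\cQ^\lambda$}
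\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carey, Phillips, Putnam and Rennie attached to each $\lambda\in(0,1)$ a purely
infinite $C^*$-algebra $\cQ^\lambda$ with a circle action. They studied its
$K$-theory and showed that it has exactly one KMS state, of type
${\rm III}_\lambda$. We give a short proof of these results. The $K$-theory comes
from an induction over the subgroups of $\Z[\lambda,\lambda^{-1}]$ in which every
Pimsner--Voiculescu sequence collapses. It needs no groupoid excision, no
Connes--Thom isomorphism and no Baum--Connes conjecture. Uniqueness and type of the
KMS state both follow from one fact: only one state has the fixed point algebra in
its centraliser.

\medskip
\noindent{\bf Keywords:} KMS state, ${\rm III}_\lambda$ factor, Kirchberg algebra,
$K$-theory.

\noindent AMS Classification codes: 46L80, 46L55, 46L36.
\end{abstract}

\maketitle

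\section{Introduction}

The algebras $\cQ^\lambda$ were introduced in \cite{CPPR} as examples for modular
index theory. This paper gives a simpler proof of the main result about them, which
is the list of assertions in the abstract of \cite{CPPR}.

Fix $0<\lambda<1$. Let $\Gamma=\Z[\lambda,\lambda^{-1}]$, a countable dense subgroup
of $\R$. Let $G$ be the group of maps $g(t)=\lambda^kt+a$ with $k\in\Z$ and
$a\in\Gamma$. We write $|g|=\lambda^k$ and identify $\Gamma$ with the translations
in $G$. Let $C\subset L^\infty(\R)$ be the closed span of the characteristic
functions $\chi_{[a,b)}$ with $a<b$ in $\Gamma$. For $0<\ell\in\Gamma$ put
$e=\chi_{[0,\ell)}$ and
$$
A=C\rtimes G,\qquad A_0=C\rtimes\Gamma,\qquad
\cQ^\lambda_\ell=eAe,\qquad F^\lambda_\ell=eA_0e.
$$
The algebras $\cQ^\lambda$ and $F^\lambda$ of \cite{CPPR} are those with $\ell=1$.
With $U_g$ the canonical unitaries, the {\bf gauge action} of $\T$ is given by
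$\gamma_z(fU_g)=z^kfU_g$ for $f\in C$ and $|g|=\lambda^k$. For $k\geq1$ define an
endomorphism $L_k$ of the exterior power $\ext^k\Gamma$ (over $\Z$) by
$$
L_k(a_1\wedge\dots\wedge a_k)
=a_1\wedge\dots\wedge a_k-\lambda a_1\wedge\dots\wedge\lambda a_k.
$$

\begin{main}
{\rm(1)} The algebras $\cQ^\lambda$ and $F^\lambda=(\cQ^\lambda)^\gamma$ are unital,
separable, simple, nuclear and in the bootstrap class, and $\cQ^\lambda$ is purely
infinite. Thus $\cQ^\lambda$ is classified by its $K$-theory.

\noindent{\rm(2)} With $k$ running over positive integers,
$K_0(F^\lambda)\cong\bigoplus_{k\,\rm odd}\ext^k\Gamma$ and
$K_1(F^\lambda)\cong\bigoplus_{k\,\rm even}\ext^k\Gamma$. There are exact sequences
\begin{align}
&0\to\bigoplus_{k\,\rm odd}\coker L_k\to K_0(\cQ^\lambda)\to
\bigoplus_{k\,\rm even}\ker L_k\to0,\label{K0}\\
&0\to\bigoplus_{k\,\rm even}\coker L_k\to K_1(\cQ^\lambda)\to
\bigoplus_{k\,\rm odd}\ker L_k\to0,\label{K1}
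\end{align}
and the class of the unit is the image of $1\in\Gamma$ in $\coker L_1$.

\noindent{\rm(3)} If $\lambda=p/q$ in lowest terms, then $F^\lambda$ is UHF of type
$(pq)^\infty$ and $\cQ^\lambda\cong O_{q-p+1}$. Each $O_n$, $2\leq n<\infty$, occurs
for infinitely many rational $\lambda$. For $\lambda=1/n$ the isomorphism can be
chosen to carry $\gamma$ to the usual gauge action.

\noindent{\rm(4)} If $\lambda$ is irrational, $F^\lambda$ is not AF. No
$\cQ^\lambda$ is stably isomorphic to $O_\infty$.

\noindent{\rm(5)} As $\lambda$ ranges over the numbers in $(0,1)$ with
$\lambda^{\pm1}$ both algebraic integers, the Cuntz algebras stably isomorphic to
some $\cQ^\lambda$ are exactly the $O_n$ with $n\equiv3\pmod4$.

\noindent{\rm(6)} If $\lambda$ is transcendental, both $K$-groups of $\cQ^\lambda$
are $\Z^\infty:=\bigoplus_{\N}\Z$. Then $\cQ^\lambda$ is stably isomorphic to
Cuntz's algebra $\cQ_\N$, and $\cQ^\lambda_{1-\lambda}\cong\cQ_\N$.

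\noindent{\rm(7)} The gauge action on $\cQ^\lambda$, and on every
$\cQ^\lambda_\ell$, has exactly one {\rm KMS} state $\psi$ as the inverse
temperature $\beta$ ranges over $\R$. It occurs at $\beta=\log\lambda^{-1}$ and
restricts to the only tracial state of the fixed point algebra. In its GNS
representation the whole algebra generates a factor of type ${\rm III}_\lambda$ and
the fixed point algebra a factor of type ${\rm II}_1$.
\end{main}

The preprint of \cite{CPPR} states (6) as $\cQ^\lambda\cong\cQ_\N$. The class of the
unit, found by Li \cite{Li}, shows that this holds only stably. We carry the
parameter $\ell$ in order to retain the intended consequence, an uncountable family
of circle actions on $\cQ_\N$ itself.

The hardest part is (2). In \cite{CPPR} it is proved by comparing $A_0$ with
$C_0(\R)\rtimes\Gamma$, using Putnam's excision theorem for groupoids and Connes'
Thom isomorphism. The simplest earlier treatment we know, and the closest to ours, is
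that of Li \cite{Li}. He realises $F^\lambda$ and $\cQ^\lambda$ as corners in ideals
of semigroup $C^*$-algebras. This makes available the $K$-theory theorem of Cuntz,
Echterhoff and Li \cite{CEL}, which rests on the Baum--Connes conjecture with
coefficients. For $F^\lambda$ the ideal is the commutator ideal of an algebra of
almost periodic Toeplitz operators, and the $K$-theory of such ideals goes back to Ji
and Xia \cite{JX}. Li's main theorems do not concern the KMS state. Its type is found
in \cite{CPPR} by building a Tomita algebra, identifying its von Neumann algebra with
a group-measure space construction, and decomposing that as a crossed product of a
${\rm II}_\infty$ factor.

Our proof differs in two main ways.

1) We keep Li's extension, in which $C$ is enlarged to the algebra $D$ of half-lines,
but we compute $K_*(D\rtimes H)$ for all finitely generated subgroups
$H\subseteq\Gamma$. The answer is $\Z[\Gamma/H]$ in degree zero and $0$ in degree
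one. In this form it follows in a few lines by induction on the rank (Proposition
\ref{halflines}). This replaces the appeal to \cite{CEL}, and no semigroup algebras
or groupoids are needed.

2) We show that $\psi$ is the only state centralised by $F^\lambda$ (Proposition
\ref{central}). This gives uniqueness of the trace and of the KMS state. It also
forces $F^\lambda$ to have trivial relative commutant in the GNS von Neumann algebra,
so the type can be read off from the modular operator without constructing a model
for the factor.

The individual devices are old. Iterating the Pimsner--Voiculescu sequence is
standard, as in \cite{Cu3}, and the linear independence of the half-lines is the
independence condition of \cite{CEL}. The proof of Proposition \ref{central} adapts
the uniqueness argument of \cite{CPPR}, and our use of it is a variant of the usual
proof that a unique KMS state is factorial. For pure infiniteness we use Cuntz's
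compression argument \cite{Cu1} directly, in place of the general criteria of
\cite{E,LS}.

Parts (1)--(6) are proved in Section 2 and part (7) in Section 3. No result of
\cite{CPPR,Li,CEL,JX} is assumed.

\section{The algebras $\cQ^\lambda$ and their $K$-theory}

\subsection{The general results that we use}

Besides the basic properties of crossed products and of $K$-theory (continuity,
stability and the natural six-term sequence), this section uses the following.

\noindent{\bf(PV)} \cite{PV}. For an automorphism $\theta$ of a $C^*$-algebra $B$
there are exact sequences
$$
0\to\coker\big(1-\theta_*|_{K_i(B)}\big)\to K_i(B\rtimes_\theta\Z)\to
\ker\big(1-\theta_*|_{K_{1-i}(B)}\big)\to0,
$$
in which the first map is induced by the inclusion of $B$.

\noindent{\bf(T)} The $K$-theory of tori. For $H\cong\Z^r$, the map $a\mapsto[U_a]$
extends to an isomorphism of $\Z/2$-graded rings
$\ext^*H\to K^*(\hat H)=K_*(C^*(H))$, natural in $H$. By continuity the same holds
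for every countable torsion-free abelian group.

\noindent{\bf(B)} \cite[22.3]{Bl}. The bootstrap class consists of separable nuclear
$C^*$-algebras and contains the commutative ones. It is closed under crossed products
by $\Z$, countable direct limits and stable isomorphism.

\noindent{\bf(KP)} \cite[Theorem 8.4.1]{RS}. Unital, simple, purely infinite algebras
in the bootstrap class are classified up to isomorphism by $(K_0,[1],K_1)$, and up to
stable isomorphism by $(K_0,K_1)$. The algebras $O_n$, $O_\infty$ and $\cQ_\N$ are of
this kind, with invariants $(\Z/(n-1),1,0)$, $(\Z,1,0)$ and
$(\Z^\infty,0,\Z^\infty)$ respectively \cite{Cu1,Cu2,Cu3}. (The unit of $\cQ_\N$ has
class zero because its defining relations give a unital copy of $O_2$.)

As in the earlier proofs, (KP) serves only to name an algebra whose $K$-theory has
already been computed.

\subsection{Generators, simplicity and pure infiniteness}
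\mbox{}

\noindent{\bf Notation.} Fix $\ell$ and write $X=[0,\ell)$, $\cQ=\cQ^\lambda_\ell$
and $F=F^\lambda_\ell$. An {\bf interval} always means a set $I=[a,b)$ with $a<b$ in
$\Gamma$, and $|I|=b-a$. Since $G$ is amenable, full and reduced crossed products
agree, and the expectation $E:A\to C$, $\sum f_gU_g\mapsto f_{\id}$, is faithful.

All calculations follow from the rule $U_g\chi_IU_g^*=\chi_{gI}$. It shows that $\cQ$
is the closed span of the {\bf generators} $\chi_IU_g$ with $I\subseteq X\cap gX$.
Each is a partial isometry from $\chi_{g^{-1}I}$ to $\chi_I$. Averaging over $\T$
shows that the generators with $|g|=\lambda^k$ span a dense subspace of
$$
\cQ(k)=\{x\in\cQ:\gamma_z(x)=z^kx\text{ for all }z\in\T\}.
$$
In particular $\cQ(0)=F$. Let $V$ be the unitary $U_g$ for $g(t)=\lambda t$, so that
$A=A_0\rtimes_{\Ad V}\Z$. Then $S=Ve$ is an isometry of $\cQ$ lying in $\cQ(1)$, and
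$SS^*=\chi_{\lambda X}$.

The elements $U_{m\ell}\,e\,U_{n\ell}^*$, $m,n\in\Z$, are matrix units. The finite
sums of the diagonal ones form an approximate identity for both $A_0$ and $A$. Hence
\begin{equation}\label{stable}
A\cong\cQ\otimes\mathcal K,\qquad A_0\cong F\otimes\mathcal K .
\end{equation}
The group $\Gamma$ is an increasing union of free abelian groups of finite rank. So
by (B), the algebras $A_0$, $A$, $F$ and $\cQ$ are in the bootstrap class.

\begin{lemma}\label{move}
Let $g\neq\id$ and $\varepsilon>0$. Every interval $I$ has a finite partition into
intervals $J$ which satisfy $gJ\cap J=\emptyset$, apart from at most one piece, whose
length is less than $\varepsilon$.
\end{lemma}

\begin{proof}
The map $g$ has at most one fixed point. If it has one, take an interval of length
less than $\varepsilon$ with that point in its interior, and set aside its
intersection with $I$. On the rest of $I$ we have $|g(t)-t|\geq\delta$ for some
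$\delta>0$. Cut the rest into intervals shorter than $\delta$.
\end{proof}

\begin{prop}\label{simple}
The algebra $F$ is simple, and $\cQ$ is simple and purely infinite.
\end{prop}

\begin{proof}
Let $x\in A$ be positive and nonzero, scaled so that $\|E(x)\|=2$. Choose a finite
sum $y=\sum f_gU_g$, with each $f_g$ in the linear span of the $\chi_I$, such that
$\|x-y\|<1$. Then $\|f_{\id}\|>1$, so on some interval $I$ the function $f_{\id}$ is
a constant $c$ with $|c|>1$. By Lemma \ref{move} we may shrink $I$ until
$gI\cap I=\emptyset$ for every $g\ne\id$ in the sum. Then
$\chi_Iy\chi_I=c\chi_I$, and so $\|\chi_Ix\chi_I-c\chi_I\|<|c|$. The positive element
$\chi_Ix\chi_I$ is therefore invertible in $\chi_IA\chi_I$, and its inverse square
root $r$ satisfies $rxr=\chi_I$.

If $x\in A_0$ then $r\in A_0$. The closed ideal of $A_0$ generated by $x$ then
contains all translates of $\chi_I$, hence contains $C$, hence equals $A_0$. So $A_0$
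and its corner $F$ are simple.

If $x\in\cQ$, choose $g\in G$ with $gX\subseteq I$ and put $w=erU_ge\in\cQ$. Then
$w^*xw=e\chi_{g^{-1}I}e=e$. Since $\cQ\neq\C$, this says that $\cQ$ is simple and
purely infinite.
\end{proof}

This proves part (1).

\subsection{The algebra of half-lines and the $K$-theory of $F^\lambda$ and
$\cQ^\lambda$}

We write $\Z[Y]$ for the free abelian group on a set $Y$.

\begin{lemma}\label{orbits}
Let $\sigma$ be a permutation of $Y$ with no finite orbit. Then $1-\sigma$ is
injective on $\Z[Y]$, and the map sending each point to its orbit identifies the
cokernel with $\Z[Y/\sigma]$.
\end{lemma}

\begin{proof}
On each orbit, $1-\sigma$ is multiplication by $1-x$ on $\Z[x,x^{-1}]$. This is
injective, and its image is the kernel of evaluation at $1$.
\end{proof}

For $a\in\Gamma$ let $h_a=\chi_{[a,\infty)}$. Since $h_ah_b=h_{\max(a,b)}$, the
closed span $D$ of the $h_a$ is a $G$-invariant $C^*$-subalgebra of $L^\infty(\R)$.
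The next proposition is the main step.

\begin{prop}\label{halflines}
Let $H\subseteq\Gamma$ be a finitely generated subgroup. Then $K_1(D\rtimes H)=0$,
and $a+H\mapsto[h_a]$ defines an isomorphism $\Z[\Gamma/H]\to K_0(D\rtimes H)$.
Consequently
$$
K_0(D\rtimes\Gamma)=\Z\cdot[h_0]\cong\Z,\qquad K_1(D\rtimes\Gamma)=0.
$$
\end{prop}

\begin{proof}
We induct on the rank of $H$. For $a_1<\dots<a_r$, the span of the $h_{a_i}$ is a
copy of $\C^r$ with minimal projections $h_{a_i}-h_{a_{i+1}}$ $(i<r)$ and $h_{a_r}$.
So its $K_1$ vanishes and the $[h_{a_i}]$ form a basis of its $K_0$. The direct limit
over finite subsets of $\Gamma$ gives the case $H=0$.

If $H\neq0$, write $H=H'\oplus\Z b$ with $b\neq0$, so that
$D\rtimes H=(D\rtimes H')\rtimes_{\Ad U_b}\Z$. Since $U_bh_aU_b^*=h_{a+b}$, the
automorphism acts on $K_0(D\rtimes H')=\Z[\Gamma/H']$ as translation by $b$. No
nonzero multiple of $b$ lies in $H'$, so this translation has no finite orbit, and
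its orbit space is $\Gamma/H$. As $K_1(D\rtimes H')=0$, Lemma \ref{orbits} and (PV)
give the assertion for $H$.

For the last statement take the direct limit over $H$. The connecting maps come from
the quotient maps of cosets, and every finite subset of $\Gamma$ lies in some $H$.
Hence $\varinjlim\Z[\Gamma/H]=\Z$, generated by the coset of $0$.
\end{proof}

\begin{thm}\label{Ktheory}
Part {\rm(2)} of the Main Theorem holds for $F$ and $\cQ$, with $[e]$ the image of
$\ell$ in $\coker L_1$.
\end{thm}

\begin{proof}
We have $D=C+\C h_0$, so $C$ is the kernel of the $G$-invariant character of $D$
given by the limit at $+\infty$. Taking full crossed products gives the extension
$$
0\to A_0\to D\rtimes\Gamma\to C^*(\Gamma)\to0.
$$
The automorphism $h_aU_b\mapsto h_{\lambda a}U_{\lambda b}$ of the middle term
restricts to $\Ad V$ on $A_0$ and induces $U_b\mapsto U_{\lambda b}$ on the quotient.
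By Proposition \ref{halflines} the six-term sequence is
$$
0\to K_1(C^*(\Gamma))\stackrel{\partial}{\longrightarrow}K_0(A_0)\to\Z\cdot[h_0]\to
K_0(C^*(\Gamma))\to K_1(A_0)\to0.
$$
Here $[h_0]\mapsto[1]$, which generates the summand $\ext^0\Gamma=\Z$ in (T). So this
map is injective, and
$$
K_0(A_0)\cong\bigoplus_{k\,\rm odd}\ext^k\Gamma,\qquad
K_1(A_0)\cong\bigoplus_{k\geq2\ \rm even}\ext^k\Gamma .
$$
By naturality, $1-(\Ad V)_*$ acts on the $k$-th summand as $L_k$. Now (PV) and
\eqref{stable} give the sequences \eqref{K0} and \eqref{K1}.

To locate $[e]$, consider $W=U_\ell h_0+1-h_0$ in the unitisation of
$D\rtimes\Gamma$. It is an isometry with $1-WW^*=h_0-h_\ell=e$, and its image in the
unitisation of $C^*(\Gamma)$ represents $[U_\ell]$. Thus $\partial[U_\ell]=-[e]$. We
use $-\partial$ for the first identification above, and then $[e]$ corresponds to
$\ell\in\ext^1\Gamma$.
\end{proof}

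\subsection{$K$-theory computations for particular $\lambda$}

In this subsection $\ell=1$ unless stated otherwise. If $\lambda$ is algebraic, let
$f\in\Z[x]$ be its primitive minimal polynomial, with positive leading coefficient
and degree $d$. By Gauss's lemma $\Gamma\cong\Z[x,x^{-1}]/(f)$. Every finitely
generated subgroup of $\Gamma$ is free of rank at most $d$. Therefore
\begin{equation}\label{L1}
\ker L_1=0,\qquad \coker L_1=\Z/f(1)\ \text{ with }\ [e]=1,\qquad
\ext^k\Gamma=0\ \text{ for }k>d.
\end{equation}

\begin{prop}\label{rational}
Part {\rm(3)} of the Main Theorem holds.
\end{prop}

\begin{proof}
For $\lambda=p/q$ we have $f=qx-p$. By \eqref{L1} the invariant of $\cQ^\lambda$ is
$(\Z/(q-p),1,0)$, so $\cQ^\lambda\cong O_{q-p+1}$ by (KP). Given $n\geq2$, we may
take $q=p+n-1$ for any $p\geq1$ coprime to $n-1$.

Choose integers with $ap+bq=1$. Then $1/q=a\lambda+b$ and $1/p=a+b\lambda^{-1}$, so
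$\Gamma=\Z[1/pq]$. For $N=(pq)^r$ the elements
$$
e_{ij}=U_{i/N}\,\chi_{[0,1/N)}\,U_{j/N}^*,\qquad0\leq i,j<N,
$$
are matrix units for a unital copy of $M_N(\C)$ in $F^\lambda$. This copy is the span
of the generators of $F^\lambda$ whose endpoints and translation lie in $N^{-1}\Z$.
These spans increase with $r$ and have dense union, so $F^\lambda$ is UHF of type
$(pq)^\infty$.

Let $\lambda=1/n$. The isometries $S_j=U_{j/n}S\in\cQ(1)$, $0\leq j<n$, satisfy
$\sum S_jS_j^*=e$. So they generate a copy of $O_n$ on which $\gamma$ is the usual
gauge action. Their products of length $r$ are the elements $U_{i/N}V^re$ with
$0\leq i<N=n^r$. Hence this copy contains every $e_{ij}$, and so contains
$F^\lambda$. For $k\geq0$ it then contains each $x\in\cQ(k)$, since
$x=(xS^{*k})S^k$. Taking adjoints, it is all of $\cQ^{1/n}$.
\end{proof}

\begin{prop}\label{transc}
Parts {\rm(4)} and {\rm(6)} of the Main Theorem hold.
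\end{prop}

\begin{proof}
Let $\lambda$ be transcendental. Then $\ext^k\Gamma$ has the basis
$\lambda^{n_1}\wedge\dots\wedge\lambda^{n_k}$, $n_1<\dots<n_k$, which multiplication
by $\lambda$ permutes with no finite orbit. The orbits are indexed by the gaps
$n_{i+1}-n_i$. There is one orbit for $k=1$, and there are infinitely many for each
$k\geq2$. By Lemma \ref{orbits} and Theorem \ref{Ktheory}, both $K$-groups of
$\cQ^\lambda_\ell$ are $\Z^\infty$. The class $[e]\in\coker L_1=\Z$ is $1$ for
$\ell=1$ and $0$ for $\ell=1-\lambda$. Now (KP) gives (6).

If $\lambda$ is irrational, then $1\wedge\lambda$ is nonzero in
$\ext^2(\Gamma\otimes\Q)$, and hence in $\ext^2\Gamma$. So $K_1(F^\lambda)\neq0$ and
$F^\lambda$ is not AF.

If $\lambda$ is algebraic, each $\ext^k\Gamma$ has finite rank, so $\ker L_k$ and
$\coker L_k$ have the same rank. By \eqref{K0} and \eqref{K1}, so do
$K_0(\cQ^\lambda)$ and $K_1(\cQ^\lambda)$. By (6) the ranks also agree for
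transcendental $\lambda$. For $O_\infty$ they differ.
\end{proof}

Suppose now that $\lambda^{\pm1}$ are both algebraic integers. Then $f$ is monic,
$d\geq2$ and $\Gamma=\Z[\lambda]\cong\Z^d$. Multiplication by $\lambda$ is a matrix
$M\in GL_d(\Z)$ with determinant $\eta=(-1)^df(0)=\pm1$. Hence
\begin{equation}\label{Ld}
L_d=1-\eta\in\{0,2\}\quad\text{on}\quad\ext^d\Gamma=\Z.
\end{equation}
All the groups $\ker L_k$ are free, so \eqref{K0} and \eqref{K1} split.

\noindent{\bf Examples: quadratic and cubic integers.}
For $d=2$, equations \eqref{L1} and \eqref{Ld} determine everything. For $d=3$ we
also need $L_2$. In a suitable basis $\ext^2M$ is the cofactor matrix
$\eta(M^T)^{-1}$, so $L_2=(M^T-\eta)(M^T)^{-1}$. This is injective because
$f(\eta)\neq0$. A square integer matrix and its transpose have the same Smith normal
form, so $\coker L_2\cong\Gamma/(\lambda-\eta)\Gamma=\Z/f(\eta)$. We obtain:
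$$
\begin{array}{cc|cc}
d&f(0)&K_0(\cQ^\lambda)&K_1(\cQ^\lambda)\\ \hline
2&-1&\Z/f(1)&\Z/2\\
2&+1&\Z/f(1)\oplus\Z&\Z\\
3&-1&\Z/f(1)\oplus\Z&\Z/f(1)\oplus\Z\\
3&+1&\Z/f(1)\oplus\Z/2&\Z/f(-1)
\end{array}
$$

\begin{prop}\label{units}
Part {\rm(5)} of the Main Theorem holds. A Cuntz algebra can occur there only when
$d$ is odd and $f(0)=1$.
\end{prop}

\begin{proof}
Suppose that $\cQ^\lambda$ is stably isomorphic to $O_n$. By (4), $n$ is finite.
Since $K_1(\cQ^\lambda)=0$ and $\coker L_d\neq0$, the sequence \eqref{K1} shows first
that $d$ is odd and then that $\ker L_d=0$. So $L_d=2$ and $f(0)=1$. Now
$\coker L_d=\Z/2$ is a direct summand of the cyclic group $\Z/(n-1)$. Its complement
must have odd order, so $n\equiv3\pmod4$.

Conversely, for $m\geq0$ let $f=x^3-(m+1)x^2-(m+2)x+1$. Then $f(0)=f(-1)=1$ and
$f(1)=-(2m+1)$. So $f$ has no rational root, is irreducible, and has a root
$\lambda\in(0,1)$. The table gives $K_0=\Z/(4m+2)$ and $K_1=0$. By (KP),
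$\cQ^\lambda$ is stably isomorphic to $O_{4m+3}$.
\end{proof}

\noindent{\bf Example: $\lambda=1/\sqrt n$,} with $n\geq2$ square-free.
Here $f=nx^2-1$, $\Gamma=\Z[1/n]\oplus\Z[1/n]\lambda$ and
$\ext^2\Gamma=\Z[1/n](1\wedge\lambda)$. Since
$\lambda\wedge\lambda^2=-\frac1n(1\wedge\lambda)$, we have $L_2=1+\frac1n$. Thus
$K_0(\cQ^\lambda)=\Z/(n-1)$ and $K_1(\cQ^\lambda)=\Z/(n+1)$. The preprint of
\cite{CPPR} omits this sign and obtains $\Z/(n-1)$ for $K_1$.

\section{The KMS state and its von Neumann algebra}

\subsection{There is only one state centralised by $F^\lambda$}

We return to arbitrary $\ell$. The spaces $\cQ(k)$ consist of entire elements for
$t\mapsto\gamma_{e^{it}}$, and they span a dense invariant $*$-subalgebra. So a state
$\phi$ is ${\rm KMS}_\beta$ exactly when
\begin{equation}\label{kms}
\phi(yx)=e^{-k\beta}\phi(xy)\qquad\text{for all }k\in\Z,\ y\in\cQ(k),\ x\in\cQ.
\end{equation}
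Define a faithful state on $\cQ$ by $\psi(x)=\ell^{-1}\int E(x)(t)\,dt$. For
generators $y=\chi_IU_g$ and $x=\chi_JU_h$, both $\psi(yx)$ and $\psi(xy)$ vanish
unless $h=g^{-1}$. In that case
$$
\ell\,\psi(yx)=|I\cap gJ|=|g|\,|g^{-1}I\cap J|=|g|\,\ell\,\psi(xy).
$$
So $\psi$ is ${\rm KMS}_\beta$ for $\beta=\log\lambda^{-1}$.

\begin{prop}\label{central}
Let $\phi$ be a state on $\cQ$ with $\phi(yx)=\phi(xy)$ for all $y\in F$ and
$x\in\cQ$. Then $\phi=\psi$.
\end{prop}

\begin{proof}
Subintervals of $X$ of the same length $\delta$ give equivalent projections in $F$.
So $\phi$ takes a common value on them, which we write as $\delta m_\delta$. Cut an
interval $I\subseteq X$ into pieces of length $\delta$ and at most one shorter piece.
This gives
$$
(|I|-\delta)\,m_\delta\leq\phi(\chi_I)\leq(|I|+\delta)\,m_\delta .
$$
The case $I=X$ shows that $m_\delta\to1/\ell$ as $\delta\to0$ in $\Gamma$. Hence
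$\phi(\chi_I)=|I|/\ell=\psi(\chi_I)$.

Now let $\chi_IU_g$ be a generator with $g\neq\id$, and partition $I$ as in Lemma
\ref{move}. For a piece $J$ with $gJ\cap J=\emptyset$, the hypothesis with $y=\chi_J$
gives $\phi(\chi_JU_g)=\phi(\chi_JU_g\chi_J)=0$. For the exceptional piece,
Cauchy--Schwarz gives $|\phi(\chi_JU_g)|^2\leq\phi(\chi_J)<\varepsilon/\ell$. Since
$\varepsilon$ is arbitrary, $\phi(\chi_IU_g)=0=\psi(\chi_IU_g)$.
\end{proof}

\begin{cor}\label{unique}
The only {\rm KMS} state on $\cQ$ is $\psi$, and its only inverse temperature is
$\log\lambda^{-1}$. The only tracial state on $F$ is $\psi|_F$.
\end{cor}

\begin{proof}
The case $k=0$ of \eqref{kms} is the hypothesis of Proposition \ref{central}, so any
${\rm KMS}_\beta$ state equals $\psi$. Taking $y=S$ and $x=S^*$ then gives
$\lambda=e^{-\beta}$. If $\tau$ is a tracial state on $F$, apply the proposition to
$\tau\circ\Phi$, where $\Phi=\int_\T\gamma_z\,dz$ is the expectation onto $F$.
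\end{proof}

\subsection{The von Neumann algebra generated by $\cQ^\lambda$ is a type
${\rm III}_\lambda$ factor}

Identify $\cQ$ with its image in the GNS representation of $\psi$, with cyclic vector
$\Omega$. Put $\cM=\cQ''$ and $\cN=F''$. We use two general facts.

\noindent{\bf(M1)} \cite[Corollary 5.3.9, Theorem 5.3.10]{BR}. A ${\rm KMS}_\beta$
state for a flow $\alpha$, with $\beta\neq0$, extends to a faithful normal state on
its GNS von Neumann algebra. The modular group $\Ad\Delta^{it}$ of this extension
extends $\alpha_{-\beta t}$.

\noindent{\bf(M2)} \cite[Corollaire 3.2.7]{Co}. If $\psi$ is a faithful normal state
on a factor $\cM$ and its centraliser $\cM_\psi$ is a factor, then Connes' invariant
$S(\cM)$ equals $\Sp\Delta_\psi$.

By definition, $\cM$ has type ${\rm III}_\lambda$ when
$S(\cM)=\{0\}\cup\lambda^\Z$.

\begin{thm}\label{type}
We have $\cN'\cap\cM=\C1$. The algebra $\cN$ is a factor of type ${\rm II}_1$, and
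$\cM$ is a factor of type ${\rm III}_\lambda$.
\end{thm}

\begin{proof}
By (M1), $\psi$ is faithful on $\cM$ and its modular group extends
$\gamma_{\lambda^{it}}$. In particular $\cN\subseteq\cM_\psi$.

Let $P$ be a nonzero projection in $\cN'\cap\cM$, and consider the normal state
$\phi(x)=\psi(PxP)/\psi(P)$ on $\cM$. For $y\in F$ and $x\in\cQ$,
$$
\psi(PyxP)=\psi(y\,PxP)=\psi(PxP\,y)=\psi(PxyP).
$$
By Proposition \ref{central}, $\phi=\psi$ on $\cQ$, and so on $\cM$ by normality.
Then $\psi(P)=\phi(P)=1$, so $P=1$. This proves that $\cN'\cap\cM=\C1$.

The centres of $\cN$, $\cM_\psi$ and $\cM$ all lie in $\cN'\cap\cM$, so these three
algebras are factors. The factor $\cN$ is infinite dimensional and has the faithful
normal tracial state $\psi$, so it has type ${\rm II}_1$.

Finally, $\Delta^{it}x\Omega=\lambda^{ikt}x\Omega$ for $x\in\cQ(k)$. The spaces
$\cQ(k)\Omega$ have dense span. None is zero, because $S^k\in\cQ(k)$ and
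$S^{*k}\in\cQ(-k)$ for $k\geq0$. Hence $\Sp\Delta=\{0\}\cup\lambda^\Z$, and (M2)
gives the type of $\cM$.
\end{proof}

Corollary \ref{unique} and Theorem \ref{type} give part (7), and the Main Theorem is
proved.

\begin{rems*}
(1) The type determines $\lambda$, so no isomorphism matches the KMS states, or the
gauge actions, for two different values of $\lambda$. Part (3) therefore gives
infinitely many non-conjugate circle actions on each $O_n$, all with UHF fixed point
algebras. Part (6) gives uncountably many on $\cQ_\N$. Each has a unique KMS state.
For $\lambda=1/n$, uniqueness shows that $\psi$ is the usual KMS state of $O_n$.

(2) Under \eqref{stable}, the weight $x\mapsto\int E(x)(t)\,dt$ on $A$ becomes
$\ell\,\psi\otimes{\rm Tr}$. In its GNS representation $A$ therefore generates
$\cM\,\bar\otimes\,\mathcal B(l^2(\Z))\cong\cM$, and $A_0$ generates the
${\rm II}_\infty$ factor $\cN\,\bar\otimes\,\mathcal B(l^2(\Z))$. This recovers the
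stabilised statements of \cite{CPPR}.

(3) For each $k$, the closed span of $\cQ(k)\cQ(k)^*$ is a nonzero ideal of $F$, so
it equals $F$ by Proposition \ref{simple}. Thus the gauge action has full spectral
subspaces. This is the hypothesis under which \cite{CPPR} applies the modular index
theory of \cite{CNNR} to $(\cQ^\lambda,\gamma,\psi)$. We do not repeat the spectral
flow calculations made there with that theory.
\end{rems*}

\end{document}
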